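\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A SHORT PROOF OF THE CLASSIFICATION OF SIMPLE LIE ALGEBRAS ON A LATTICE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iohara and Mathieu have classified the simple $\Z^n$-graded Lie algebras whose
homogeneous components are all of dimension one. We give a short and
self-contained proof of their theorem. It needs no Jordan algebras, no local Lie
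algebras, and no classification of modules or of equivariant bilinear maps for
the Witt algebra. Its only prerequisites are the Poincar\'e--Birkhoff--Witt
theorem and the textbook theory of finite dimensional semisimple Lie algebras.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{The theorem}
Fix $\Lambda=\Z^n$ with $n\geq1$. Let $\cG$ be the class of complex
$\Lambda$-graded Lie algebras $\cL=\bigoplus_\lambda\cL_\lambda$ in which every
$\cL_\lambda$ is a line, and whose only graded ideals are $0$ and $\cL$. Call
$\cL\in\cG$ \emph{imprimitive} if, for some splitting
$\Lambda=\Lambda_1\oplus\Z^m$ with $m>0$, it is the tensor product of a simple
$\Lambda_1$-graded Lie algebra with the group algebra $\C[\Z^m]$. Otherwise call
it \emph{primitive}. In answer to a question of Gelfand and Kirillov, Iohara and
Mathieu \cite{IM1} obtained the following result.

\begin{main}
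A primitive Lie algebra $\cL\in\cG$ is isomorphic, as a graded Lie algebra, to
$A_1^{(1)}$, to $A_2^{(2)}$, or to $W_\pi$ for an injective additive map
$\pi:\Lambda\to\C^2$ which satisfies condition $(\mathcal C)$.
\end{main}

The purpose of this paper is to prove it more simply.

\subsection{The algebras of the list}\label{list}
If $\mathfrak a$ is graded by an abelian group $A$ and $\pi:\Lambda\to A$ is
additive, the \emph{pull-back} of $\mathfrak a$ is the $\Lambda$-graded algebra
$\pi^*\mathfrak a=\bigoplus_\lambda\mathfrak a_{\pi(\lambda)}\otimes e^\lambda
\subset\mathfrak a\otimes\C[\Lambda]$.

\smallskip
\textit{The affine algebras.} Let $V_m$ be the simple $\fsl(2)$-module of
dimension $2m+1$, with its weights labelled $-m,\dots,m$. Grade $\fsl(2)=V_1$ by
$\Z/3\Z$, giving degree $i$ to the line of weight $i$. Under a principal
$\fsl(2)$ we have $\fsl(3)=V_1\oplus V_2$. Grade it by $\Z/8\Z$, giving degree
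$i$ to the line of weight $i$ in $V_1$, and degree $4+i$ to the line of weight
$i$ in $V_2$. The pull-backs of these two algebras to $\Z$, by the natural
projections, are $A_1^{(1)}$ and $A_2^{(2)}$.

\smallskip
\textit{The algebras $W_\pi$.} Put $\rho=(1,1)$ and
$\langle(s,t)\,|\,(s',t')\rangle=ts'-st'$. Let $\mathcal P$ be the
$\C^2$-graded Lie algebra with basis $(E_a)_{a\in\C^2}$ and bracket
\[
[E_a,E_b]=\langle a+\rho\,|\,b+\rho\rangle\,E_{a+b}.
\]
For an additive map $\pi:\Lambda\to\C^2$, put $W_\pi=\pi^*\mathcal P$. The
condition in the theorem is
\[
(\mathcal C)\qquad \pi(\Lambda)\not\subset\C\rho\quad\text{and}\quad
2\rho\notin\pi(\Lambda).
\]

\subsection{Earlier work}
The case $n=1$ was conjectured by Kac and settled by Mathieu \cite{M}. Yu
\cite{Y} treated brackets of the form
$[L_\lambda,L_\mu]=(f(\mu)-f(\lambda))L_{\lambda+\mu}$. The only proof of the
general case known to us is that of \cite{IM1}. It consists of some eighty
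lemmas. It also invokes a classification lemma from \cite{M}, the
Kantor--Koecher--Tits construction, the theorem of Kaplansky and Santharoubane
\cite{KS}, and the classification \cite{IM2} of all equivariant bilinear maps
between generalized tensor density modules. A parallel problem for $\Z$-graded
Lie conformal algebras was solved by M.~Xu \cite{X}. None of these results is
assumed here.

\subsection{Plan of the paper}
Choose a basis vector $L_\lambda$ of each $\cL_\lambda$, and define $l$ by
$[L_0,L_\lambda]=l(\lambda)L_\lambda$. We keep the division of \cite{IM1} into
three parts. Theorem~\ref{T1} says that $l$ is either bounded or additive.
Theorems~\ref{T2} and~\ref{T3} treat these two cases, and the three together give
the Main Theorem.

\subsection{About Theorem \ref{T2}}
When $l$ is bounded, we reach a finite dimensional simple quotient first. Its
Killing form then gives the facts for which \cite{IM1} needs separate treatments
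of two types of algebras. Two short arguments make this possible. One disposes of
Heisenberg subalgebras (Lemma~\ref{Gamma}). The other shows that, for a suitable
$\alpha$, the function $l$ attains its maximum at $-2\alpha$ (Lemma~\ref{top}).

\subsection{About Theorem \ref{T3}}
When $l$ is additive, each $L_\lambda$ is determined by its action far out in one
direction of the lattice. This observation produces Witt subalgebras, and it
allows us to ignore the kernel of $\ad L_0$, where the exceptional modules of
\cite{KS} differ from tensor densities. A finite difference argument shows that
the structure constants are polynomial (Lemma~\ref{poly}). A skew-symmetry
relation between two Witt subalgebras, followed by scaling, shows that they are
linear (Section~\ref{affine}). One coefficient of the Jacobi identity then
normalizes them.

\subsection{Sources of the ideas}
Part~I is a condensed form of arguments in \cite{IM1}, and the proof of
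Lemma~\ref{gen} goes back to \cite{M}. The following also come from \cite{IM1}:
the passage from reflections to the centroid, the use of the dimensions of the
simple Lie algebras, the decomposition of $\cL$ under a Witt subalgebra, and the
statements of Lemmas~\ref{mainlemma} and~\ref{additive}. Section~\ref{rank1}
reproves what we need from \cite{KS} and \cite{M}. Germs at infinity are used in
\cite{IM2}, and the lemmas of Section~\ref{bilinear} on equivariant maps overlap
with its results. Our proof of Lemma~\ref{poly} imitates the classical proof that
invariant operators are local; related difference operators appear in \cite{BF}.
The commuting operators of Section~\ref{end} are multiplication operators of a
Novikov algebra, in the sense of \cite{GD,BN}.

\subsection{Ground field and prerequisites}
We work over $\C$, as in the statement of \cite{IM1}. We use the
Poincar\'e--Birkhoff--Witt (PBW) theorem, and standard facts on finite
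dimensional Lie algebras \cite{H}. Among them is the list of dimensions of the
simple ones: $k^2-1$, $k(k-1)/2$, $14$, $52$, $78$, $133$, $248$.

\part{The alternative}

\section{Generalities}
Throughout, $\cL\in\cG$. We call $l(\lambda)$ the \emph{weight} of $L_\lambda$,
and we write $\cL^x$ for the space of vectors of weight $x$. The function $l$ is
not zero, since otherwise $\C L_0$ would be an ideal. If
$[L_\lambda,L_\mu]\neq0$, then $l(\lambda+\mu)=l(\lambda)+l(\mu)$. Put
\[
\Pi=\{\alpha\in\Lambda\mid[L_{-\alpha},L_\alpha]\neq0\},\qquad
\Sigma=\{\alpha\in\Pi\mid l(\alpha)\neq0\}.
\]
For $\alpha\in\Sigma$, the algebra
$\fs(\alpha)=\cL_{-\alpha}\oplus\cL_0\oplus\cL_\alpha$ is isomorphic to
$\fsl(2)$. Write $\tilde\lambda=(\lambda,l(\lambda))\in\Lambda\times\C$, and let
$\tilde\Lambda$ be the group generated by all the $\tilde\lambda$.

\begin{lemma}\label{gen}
\begin{enumerate}
\item[(i)] $\cL=B+[B,B]$, where $B=\bigoplus_{x\neq0}\cL^x$.
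\item[(ii)] The elements $\tilde\alpha$, $\alpha\in\Pi$, generate
$\tilde\Lambda$. In particular $\Sigma\neq\emptyset$.
\item[(iii)] If $L_0$ acts non-trivially on an $\cL$-module, so does every
$L_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cL=A\oplus B$ with $[A,B]\subset B$. Then $B+[B,B]$ is stable
under $A$ and under $B$, so it is an ideal. Taking $A=\cL^0$ gives (i).

Next let $H$ be the group generated by the $\tilde\alpha$, $\alpha\in\Pi$. Let
$A$ be spanned by the $L_\lambda$ with $\tilde\lambda\in H$, and $B$ by the
others. The graded ideal $B+[B,B]$ does not contain $L_0$. Hence $B=0$, which is
(ii).

Finally (iii) holds because the ideal generated by $L_\lambda$ contains $L_0$.
\end{proof}

\begin{lemma}\label{char}
Let $U$ be a graded associative algebra. Let $X,X'$ be graded $U$-modules with
components of dimension $\leq1$, and assume that $X'$ is simple as a graded
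module. Let $v\in X$ and $v'\in X'$ be non-zero homogeneous vectors on which
$U_0$ acts by the same character. Then $av\mapsto av'$ is a well defined
surjective morphism $Uv\to X'$.
\end{lemma}

\begin{proof}
Suppose that $a\in U$ is homogeneous, with $av=0$ and $av'\neq0$. Choose a
homogeneous $a'$ with $a'av'=v'$. Then $a'a\in U_0$ acts by $0$ on $v$ and by $1$
on $v'$, a contradiction.
\end{proof}

Define $Q_\alpha(\mu)$ by $[L_{-\alpha},[L_\alpha,L_\mu]]=Q_\alpha(\mu)L_\mu$.
The components being lines, $Q_{-\alpha}(\mu)=Q_\alpha(\mu-\alpha)$. So if
$[L_{-\alpha},L_\alpha]=bL_0$, the Jacobi identity gives
\begin{equation}\label{Q}
Q_\alpha(\mu)-Q_\alpha(\mu-\alpha)=b\,l(\mu).
\end{equation}

\section{The function $l$ is bounded or additive}

\begin{lemma}\label{segment}
Let $\alpha\in\Pi$, $\mu\in\Lambda$ and $m\in\Z_{>0}$, with
$|l(\mu)|>m|l(\alpha)|$. Then there is a sign $\epsilon$ such that
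$l(\mu+j\epsilon\alpha)=l(\mu)+j\epsilon\,l(\alpha)$ for $0\leq j\leq m$.
\end{lemma}

\begin{proof}
As long as $Q_\alpha(\nu)\neq0$, we have $l(\nu+\alpha)=l(\nu)+l(\alpha)$. So if
the lemma fails, there are least integers $s,t\geq0$ with
$Q_\alpha(\mu+s\alpha)=0=Q_\alpha(\mu-(t+1)\alpha)$, and $s,t<m$. Summing
\eqref{Q} from $\mu-t\alpha$ to $\mu+s\alpha$ gives
$2l(\mu)=(t-s)\,l(\alpha)$, contrary to the hypothesis.
\end{proof}

\begin{thm}\label{T1}
The function $l$ is bounded or additive.
\end{thm}

\begin{proof}
Suppose that it is neither. The projection $\tilde\Lambda\to\Lambda$ is then
surjective and not injective, so $\tilde\Lambda$ has rank $>n$. By
Lemma~\ref{gen}, there are $\alpha_0,\dots,\alpha_n\in\Pi$ such that the
$\tilde\alpha_i$ are linearly independent over $\Z$.

Given $m$, choose $\mu$ with $|l(\mu)|>m\sum_i|l(\alpha_i)|$. Apply
Lemma~\ref{segment} to $\mu$ and $\alpha_0$, then to each point obtained and
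$\alpha_1$, and so on. This yields $(m+1)^{n+1}$ distinct points
$\tilde\mu+\sum_i j_i\tilde\alpha_i$, with $|j_i|\leq m$, on the graph of $l$.
Their projections to $\Lambda$ are distinct and lie in a ball of radius $O(m)$.
Such a ball contains $O(m^n)$ points, a contradiction for large $m$.
\end{proof}

\part{The integrable case}

\section{Reflections}
In this part $\cL$ is \emph{integrable}, which means that $l$ is bounded.

Let $\beta\in\Sigma$. For each $\lambda$, the sum of the spaces
$\cL_{\lambda+j\beta}\cap\cL^{l(\lambda)+jl(\beta)}$, $j\in\Z$, is a finite
dimensional $\fs(\beta)$-module. Its weights have multiplicity one and are
congruent modulo $l(\beta)$, so it is simple. We denote it by
$V_\beta(\lambda)$. It follows that $2l(\lambda)/l(\beta)\in\Z$. If $e,f,h$ is a
standard basis of $\fs(\beta)$ with $e\in\cL_\beta$, the automorphism
$s_\beta=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$ changes the sign of weights, and
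\begin{equation}\label{refl}
s_\beta\cL_\lambda=\cL_{\lambda-(2l(\lambda)/l(\beta))\beta}.
\end{equation}
When $l(\gamma)=0$, we have $V_\beta(\gamma)\simeq V_m$ for some
$m=m_\beta(\gamma)$, and
\begin{equation}\label{spin}
s_\beta L_\gamma=(-1)^mL_\gamma,\qquad [f,[e,L_\gamma]]=m(m+1)L_\gamma.
\end{equation}

For $\beta,\beta'\in\Sigma$, both $2l(\beta)/l(\beta')$ and
$2l(\beta')/l(\beta)$ are integers. Choose $\alpha\in\Sigma$ with $|l(\alpha)|$
minimal, and rescale $L_0$ so that $l(\alpha)=1$. Then
$l(\Sigma)\subset\{\pm1,\pm2\}$, and $l(\Lambda)\subset\Z$ by
Lemma~\ref{gen}(ii). Let $N$ be the maximum of $l$.

\begin{lemma}\label{top}
We have $\cL^0=[\cL^1,\cL^{-1}]$ and $l(-2\alpha)=N$.
\end{lemma}

\begin{proof}
By $\fsl(2)$-theory, $\cL^{i+1}=[L_\alpha,\cL^i]$ for $i\geq0$. Hence
\[
[\cL^{i+1},\cL^{-i-1}]\subset[L_\alpha,\cL^{-1}]+[\cL^i,\cL^{-i}],
\]
and the first assertion follows from Lemma~\ref{gen}(i).

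If $l(\mu)=1$, then $l(\mu-2\alpha)=-1$ by \eqref{refl}. So
$[L_{-2\alpha},L_\mu]\neq0$ would force $l(-2\alpha)=-2$, and therefore
$L_{-2\alpha}\in V_\alpha(0)=\fs(\alpha)$, which is absurd. Thus $L_{-2\alpha}$
commutes with $\cL^1$, and so with every $\cL^i$, $i>0$. By PBW, the ideal that it
generates has no weight greater than $l(-2\alpha)$. This ideal is $\cL$.
\end{proof}

\section{The subgroup $\Gamma$}
Let $\Gamma\subset\Lambda$ be generated by the elements $\beta-l(\beta)\alpha$,
$\beta\in\Sigma$.

\begin{lemma}\label{Gamma}
We have $\lambda\in l(\lambda)\alpha+\Gamma$ for all $\lambda\in\Lambda$. The
group $\Lambda/\Gamma$ is finite, and its order $r$ divides $N+2$.
\end{lemma}

\begin{proof}
The first assertion shows that $\alpha$ generates $\Lambda/\Gamma$, and
Lemma~\ref{top} then gives $(N+2)\alpha\in\Gamma$. So only the first assertion
needs proof. By Lemma~\ref{gen}(ii) it suffices to check it on $\Pi$, and it is
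clear on $\Sigma$. Suppose then that $\gamma\in\Pi$, $l(\gamma)=0$ and
$\gamma\notin\Gamma$. Choose $p\in\cL_\gamma$ and $q\in\cL_{-\gamma}$ with
$[p,q]=L_0$.

\textit{Step 1: $q$ commutes with $\fs(\beta)$ for some $\beta\in\Sigma$ of
weight $1$.} By Lemma~\ref{top}, $p=[x,y]$ with $x,y$ homogeneous of weights $1$
and $-1$. Since $L_0=[x,[y,q]]-[y,[x,q]]$, one of $x,y$ has its degree in
$\Sigma$. So $p\in[\fs(\beta),\cL]$ for some $\beta\in\Sigma$ of weight $1$, and
$m:=m_\beta(\gamma)\geq1$. Put $m'=m_\beta(-\gamma)$, and let $e,f,h$ be a
standard basis of $\fs(\beta)$.

Neither $\beta+\gamma$ nor $\beta-\gamma$ is an element of $\Sigma$ of weight $1$,
because $\gamma\notin\Gamma$. Hence $[[e,p],[f,q]]=[[f,p],[e,q]]=0$. Applying
$\ad f\,\ad e$ to $[p,q]=L_0$ and using \eqref{spin}, we get
$m(m+1)+m'(m'+1)=2$. Therefore $m'=0$.

\textit{Step 2.} Since $q$ commutes with $e$ and $f$, and $[p,q]$ acts on $\cL^1$
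as the identity, we have
\[
(\ad q)^k\,[f,(\ad p)^ke]=(-1)^k\,k!\,[f,e]\neq0.
\]
Thus $l(k\gamma)=0$ and $[q,L_{k\gamma}]\neq0$ for all $k\geq1$. Replacing
$\gamma$ by $-\gamma$, we also get $[p,L_{-k\gamma}]\neq0$.

\textit{Step 3.} As $[q,L_{2\gamma}]\in\C p$, we have
$[q,[p,L_{2\gamma}]]=[p,[q,L_{2\gamma}]]=0$. By Step~2 with $k=3$, this forces
$[p,L_{2\gamma}]=0$. Consequently
\[
[p,[L_{2\gamma},L_{-2\gamma}]]=[L_{2\gamma},[p,L_{-2\gamma}]].
\]
The left side vanishes, since $p$ commutes with $\cL_0$. The right side is a
non-zero multiple of $[L_{2\gamma},q]\neq0$. This is a contradiction.
\end{proof}

\section{The centroid}
The \emph{centroid} of $\cL$ is the algebra of endomorphisms of the adjoint
module. It is commutative, since $\cL=[\cL,\cL]$. By graded simplicity, its
non-zero homogeneous elements are invertible, and those of degree $0$ are scalars.
The degrees of these elements form a subgroup $M\subset\Lambda$.

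\begin{lemma}\label{cent}
We have $4N\Gamma\subset M$.
\end{lemma}

\begin{proof}
Let $\beta\in\Sigma$ and $t=(s_\alpha s_\beta)^2$. By \eqref{spin}, $t$ is the
identity on $\cL^0$. Choose $\mu$ of weight $N$. By \eqref{refl}, $tL_\mu$ has
weight $N$ and degree
\[
\mu-\frac{4N}{l(\beta)}\,(\beta-l(\beta)\alpha).
\]
We claim that the part of $U(\cL)$ of degree $0\in\Lambda$ acts on $L_\mu$ and on
$tL_\mu$ by the same character. Its elements of non-zero weight kill both vectors.
By PBW, an element of weight zero acts on $\cL^N$ as some element of $U(\cL^0)$,
and so it commutes with $t$ there. This proves the claim. By Lemma~\ref{char},
some element of the centroid maps $L_\mu$ to $tL_\mu$. Hence
$4N(\beta-l(\beta)\alpha)\in M$.
\end{proof}

In particular $\Lambda/M$ is finite, and its order divides $r(4N)^n$. Let
$\pi:\Lambda\to\Lambda/M$ be the projection.

\begin{lemma}\label{loop}
We have $\cL\simeq\pi^*\g$, where $\g$ is a simple Lie algebra graded by
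$\Lambda/M$, with components of dimension one.
\end{lemma}

\begin{proof}
Choose non-zero homogeneous elements $z_1,\dots,z_n$ of the centroid whose degrees
form a basis of $M$. Put $\g=\cL/\sum_i(z_i-1)\cL$. This algebra is graded by
$\Lambda/M$, and each map $\cL_\lambda\to\g_{\pi(\lambda)}$ is bijective. So
$\cL\simeq\pi^*\g$, and $\g$ is perfect and has no proper non-zero graded ideal.

The radical of $\g$ is stable under the character group of $\Lambda/M$. It is
therefore graded, and so it is zero. Let $\psi\neq0$ be a homogeneous element of
the centroid of $\g$, of degree $\pi(\lambda)$. Then $\psi\otimes e^\lambda$ lies
in the centroid of $\pi^*\g$. Hence $\pi(\lambda)=0$ and $\psi$ is a scalar. The
centroid of the semisimple algebra $\g$ is thus $\C$, and $\g$ is simple.
\end{proof}

\section{Classification in the integrable case}

\begin{thm}\label{T2}
If $\cL\in\cG$ is primitive and $l$ is bounded, then $n=1$ and $\cL$ is
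isomorphic to $A_1^{(1)}$ or $A_2^{(2)}$.
\end{thm}

\begin{proof}
We use the same letters for elements of $\cL$ and their images in $\g$. The
Killing form $\kappa$ of $\g$ pairs $\g_{\pi(\lambda)}$ with $\g_{-\pi(\lambda)}$
non-degenerately, and
$\kappa(L_0,[L_\lambda,L_{-\lambda}])=l(\lambda)\,\kappa(L_\lambda,L_{-\lambda})$.
So $\Sigma=\{\lambda\mid l(\lambda)\neq0\}$. Hence $N\leq2$ and $r\leq4$.

\textit{First case: $r=3$.} Then $N=1$. By Lemma~\ref{Gamma}, the sets
$l^{-1}(i)$, $i=0,\pm1$, are exactly the three cosets $i\alpha+\Gamma$. Thus
$m_\alpha(\gamma)=1$ whenever $l(\gamma)=0$. The automorphism $s_\alpha$ then acts
on $\cL^0$ by $-1$, so $\cL^0$ is abelian. The centralizer of $L_0$ in $\g$ is
therefore a Cartan subalgebra, and every root takes the value $\pm1$ on $L_0$. No
sum of two positive roots is a root, so $\g=\fs(\alpha)$. Here
$\Lambda/M\simeq\Z/3\Z$ is generated by $\pi(\alpha)$, and the grading is that of
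Section~\ref{list}.

\textit{Second case: $r\neq3$.} Then $\dim\g=|\Lambda/M|$ is a power of $2$. By
the list of dimensions, $\g\simeq\fsl(3)$. All simple $\fs(\alpha)$-submodules of
$\g$ have odd dimension, so $\fs(\alpha)$ is principal. Thus $\g=V_1\oplus V_2$
and $N=2$. The summand $V_1$ is $\fs(\alpha)$. By Lemma~\ref{top}, $V_2$ is
generated by $L_{-2\alpha}$, so its line of weight $i$ has degree
$(i-4)\pi(\alpha)$. Hence $\Lambda/M\simeq\Z/8\Z$ is generated by $\pi(\alpha)$,
and the grading is again that of Section~\ref{list}.

In both cases $\Lambda/M$ is cyclic. So $\Lambda$ has a basis
$\epsilon_1,\dots,\epsilon_n$ with $\epsilon_2,\dots,\epsilon_n\in M$, and
primitivity forces $n=1$. In both gradings, every generator of the group has
weight $\pm1$. We could therefore have taken $\alpha=\epsilon_1$. With this
choice, $\pi^*\g$ is $A_1^{(1)}$ or $A_2^{(2)}$.
\end{proof}

\part{The non-integrable case}

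\section{Witt subalgebras and their modules}\label{rank1}
In this part $l$ is additive. Fix $\alpha\in\Sigma$. For
$\beta\in\Lambda/\Z\alpha$, we call
$\cM(\beta)=\bigoplus_{\mu\in\beta}\cL_\mu$ a \emph{string}. Put
$d_0=L_0/l(\alpha)$, and choose $d_{\pm1}\in\cL_{\pm\alpha}$ with
$[d_{-1},d_1]=2d_0$. From now on, \emph{weights} are the eigenvalues of $d_0$. The
weights of a string form a coset of $\Z$ in $\C$. A weight is \emph{large} if its
real part is large.

Let $\cL^\infty$ be the quotient of the $\cL$-module $\prod_\mu\cL_\mu$ by the
submodule of families which, on each string, vanish in all sufficiently large
weights. Clearly $L_0$ acts non-trivially on $\cL^\infty$. By
Lemma~\ref{gen}(iii):
\begin{equation}\label{faith}
\text{no non-zero homogeneous element of $\cL$ acts trivially on $\cL^\infty$.}
\end{equation}

The \emph{Witt algebra} $W$ has basis $(d_k)_{k\in\Z}$, with
$[d_j,d_k]=(k-j)d_{j+k}$. For $\delta\in\C$ and $s\in\C/\Z$, the \emph{tensor
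density module} $\Omega^\delta_s$ has basis $(v_x)_{x\in s}$, with
\begin{equation}\label{dens}
d_kv_x=(x+k\delta)\,v_{x+k}.
\end{equation}

\begin{lemma}\label{witt}
The algebra $\cM(0)$ is isomorphic to $W$. On each string, in large weights, the
elements $d_{\pm1},d_{\pm2}$ act as they do on some $\Omega^\delta_s$.
\end{lemma}

\begin{proof}
By \eqref{Q}, on a given string, $d_{-1}d_1$ acts in weight $x$ by
$q(x)=x^2+x+C$, for some constant $C$. So for large $x$ there are non-zero vectors
$w_x$ with
\[
d_1w_x=w_{x+1},\qquad d_{-1}w_{x+1}=q(x)w_x.
\]
On $\cM(0)$ we have $q(1)=0$, so $q(x)=(x-1)(x+2)$. Hence $\cM(0)$ is generated by
$d_{\pm1}$ and $\cL_{\pm2\alpha}$, and $\ad d_1$ is injective on
$\cL_{-5\alpha}$.

\textit{Step 1.} Suppose that $y=L_{-2\alpha}$ commutes with $d_1$. Then so does
$z=[y,[y,d_{-1}]]\in\cL_{-5\alpha}$, and thus $z=0$. On a given string we have
$yw_x=aw_{x-2}$ for large $x$, with $a$ constant. So
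\[
0=zw_{x+1}=a^2\bigl(q(x)-2q(x-2)+q(x-4)\bigr)w_{x-4}=8a^2w_{x-4}.
\]
Hence $a=0$ on every string, which contradicts \eqref{faith}. Therefore
$[d_1,L_{-2\alpha}]\neq0$, and by symmetry $[d_{-1},L_{2\alpha}]\neq0$. Define
$d_{\pm2}\in\cL_{\pm2\alpha}$ by $[d_1,d_{-2}]=-3d_{-1}$ and $[d_{-1},d_2]=3d_1$.

\textit{Step 2.} On a given string, write, for large $t$,
\[
d_{-2}w_{t+1}=A(t)\,w_{t-1},\qquad d_2w_{t-1}=\frac{B(t)}{q(t-1)q(t)}\,w_{t+1}.
\]
The relations defining $d_{\pm2}$ become
$A(t+1)-A(t)=3q(t)=B(t+1)-B(t)$. The odd polynomial $p(t)=t^3+(3C-1)t$ satisfies
the same equation, so $A=p+a$ and $B=p+b$ with $a,b$ constant. As
$q(t-1)=q(-t)$, the operator $d_{-2}d_2$ acts on $w_{t-1}$, and $d_2d_{-2}$ acts
on $w_{t+1}$, by
\[
R(t)=\frac{(p(t)+a)(p(t)+b)}{q(t)q(-t)}.
\]
Since $[d_{-2},d_2]=cd_0$ for some $c$, we have $R(t+1)-R(t-1)=ct$. So the
rational function $R(t)-ct^2/4$ is periodic, and hence constant. Thus $R$ is an
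even polynomial. Evenness gives $b=-a$, and then $q$ divides $p^2-a^2$.

Write $C=\delta(1-\delta)$, so that $q(-\delta)=0$. Then $a=\pm p(\delta)$.
Moreover $p(1-\delta)=p(-\delta)+3q(-\delta)=-p(\delta)$. Replacing $\delta$ by
$1-\delta$ if necessary, we may assume that $a=p(\delta)$.

\textit{Step 3.} The computation of Step~2 applies to $\Omega^\delta_s$ as well.
It gives the same $C$, and $A(t)=(t+1-2\delta)(t-1+\delta)(t+\delta)$. This
vanishes at $t=-\delta$, so again $a=p(\delta)=-b$. The second assertion follows.

Consequently, any homogeneous Lie polynomial in $d_{\pm1},d_{\pm2}$ which vanishes
in $W$ acts trivially on $\cL^\infty$. By \eqref{faith} it vanishes in $\cL$. We
obtain a surjective graded morphism $W\to\cM(0)$, which is bijective because all
components are lines.
\end{proof}

We identify $\cM(0)$ with $W$. A \emph{frame of degree $\delta$} of a string is a
choice of a non-zero vector $v_x$ in each weight $x\neq0$, such that \eqref{dens}
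holds whenever $v_x$ and $v_{x+k}$ are defined. For $\cM(0)$ we always use the
frame $(d_x)$, of degree $-1$, and we include the vector $d_0$ in it. Note that
$(v_x)$ is a frame of degree $0$ if and only if $(v_x/x)$ is a frame of degree
$1$.

\begin{lemma}\label{frame}
Every string has a frame.
\end{lemma}

\begin{proof}
Take $\Omega^\delta_s$ as in Lemma~\ref{witt}. If $x,y\in s$ are non-zero, then
\[
d_{y-x-k}\,d_kv_x=(x+k\delta)\bigl(x+(y-x)\delta+k(1-\delta)\bigr)v_y
\]
is non-zero for large $k$. So $\Omega^\delta_s$ has a simple subquotient $X'$
which contains all the non-zero weights.

By PBW, $U(W)_0$ is spanned by products $a_-d_0^{\,j}a_+$, where $a_\pm$ is a word
in $d_{\pm1},d_{\pm2}$. When such a product is applied to a vector of weight $x$,
only the weights $x+\Z_{\geq0}$ occur. So for large $x$, the algebra $U(W)_0$ acts
in weight $x$ by the same character on the string and on $X'$. By
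Lemma~\ref{char}, $X'$ is a subquotient of the string. Lifting the $v_x$,
$x\neq0$, gives a frame.
\end{proof}

\section{The bracket of two strings}\label{bilinear}
Let $(v_x)$, $(v'_y)$, $(v''_z)$ be frames of $\cM(\beta)$, $\cM(\gamma)$,
$\cM(\beta+\gamma)$, of degrees $\delta_1,\delta_2,\delta_3$. Define $F$ by
$[v_x,v'_y]=F(x,y)\,v''_{x+y}$, whenever the three vectors are defined. Applying
$d_k$ gives
\begin{equation}\label{E}
(x+y+k\delta_3)F(x,y)=(x+k\delta_1)F(x+k,y)+(y+k\delta_2)F(x,y+k),
\end{equation}
whenever the three values of $F$ are defined.

\begin{lemma}\label{poly}
Assume that $\delta_1\neq1$, $\delta_2\neq1$ and $\delta_3\neq0$. Then $F$ is a
polynomial, and \eqref{E} holds for all complex $x,y,k$. If $F\neq0$, it is
homogeneous of degree $\delta_3-\delta_1-\delta_2$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Restrict $F$ to the quadrant $\Re x,\Re y>0$. Let $S$ and $T$ be
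the shifts $x\mapsto x+1$ and $y\mapsto y+1$, acting on functions. Put
\[
(z_i)=(S,\,T,\,1),\quad(\theta_i)=(x,\,y,\,-x-y),\quad
(\epsilon_i)=(\delta_1-1,\,\delta_2-1,\,-\delta_3).
\]
For $k\geq0$, equation \eqref{E} reads
$\sum_{i=1}^3z_i^k(\theta_i+k\epsilon_i)F=0$. Take linear combinations of these
equations with coefficients in $\C[S,T]$. For every polynomial $P(z)$ over that
ring, we get
\[
\sum_{i=1}^3\bigl(P(z_i)\,\theta_i+\epsilon_i\,z_iP'(z_i)\bigr)F=0.
\]
Choose $P(z)=(z-z_i)\prod_{j\neq i}(z-z_j)^2$. As $\epsilon_i\neq0$, we obtain
$z_i\prod_{j\neq i}(z_i-z_j)^2F=0$.

Put $\xi=S-1$ and $\eta=T-1$. On the quadrant $\Re x,\Re y>1$, the function $F$ is
thus killed by
\[
\xi^2(\xi-\eta)^2,\qquad\eta^2(\xi-\eta)^2,\qquad\xi^2\eta^2.
\]
Since $\xi^5\equiv(\xi+2\eta)\,\xi^2(\xi-\eta)^2$ modulo $\xi^2\eta^2$, it is
killed by $\xi^5$, and likewise by $\eta^5$. So $F$ agrees on this quadrant with a
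polynomial $F_0$.

By Zariski density, $F_0$ satisfies \eqref{E} identically. The coefficient of $k$
in this identity is Euler's equation
$x\partial_xF_0+y\partial_yF_0=(\delta_3-\delta_1-\delta_2)F_0$.

\textit{Step 2.} The difference $\Phi=F-F_0$ satisfies \eqref{E} and vanishes on
the quadrant. Given $x$, choose a large $k$ with $x+k-k\delta_1\neq0$. Equation
\eqref{E} for the triple $(x+k,\,y,\,-k)$ shows that $\Phi(x,y)=0$ for large $y$.
In the same way, given $y$, we have $\Phi(x,y)=0$ for large $x$. Now \eqref{E}
gives $(x+y+k\delta_3)\Phi(x,y)=0$ for any $(x,y)$ in the domain and all large
$k$. Hence $\Phi=0$.
\end{proof}

For arbitrary frames, we may exchange the degrees $0$ and $1$ in each of the three
places separately. This gives:
\begin{equation}\label{rat}
\begin{array}{c}
xy(x+y)F\text{ is a polynomial; if $F\neq0$, then}\\
\text{$F$ is homogeneous of degree }\delta_3-\delta_1-\delta_2\in\Z_{\geq-3}.
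\end{array}
\end{equation}
The rational function $F$ still satisfies \eqref{E} identically.

\begin{lemma}\label{opposite}
Suppose that two vectors of non-zero weight, in $\cM(\beta)$ and $\cM(-\beta)$,
have a non-zero bracket. Then:
\begin{enumerate}
\item[(i)] every $\lambda\in\beta$ with $l(\lambda)\neq0$ belongs to $\Sigma$;
\item[(ii)] $\cM(\beta)$ and $\cM(-\beta)$ have frames whose degrees add up to
$-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose frames of degrees $\delta_1,\delta_2\neq1$. Here $\delta_3=-1$, so $F$ is a
non-zero homogeneous polynomial of degree $m=-1-\delta_1-\delta_2$. Write
$F(x,-x)=bx^m$. Putting $k=-x-y$ in \eqref{E} gives
\begin{equation}\label{explicit}
2(x+y)F=b\bigl((1-\delta_1)x-\delta_1y\bigr)(-y)^m
+b\bigl((1-\delta_2)y-\delta_2x\bigr)x^m.
\end{equation}
Thus $b\neq0$, which proves (i). Assertion (ii) is clear if $m=1$.

\textit{The case $m\geq2$.} Write $F=a_0y^m+a_1xy^{m-1}+\cdots$. By
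\eqref{explicit}, $a_1=(-1)^mb/2$ and $a_0=-\delta_1a_1$. The coefficient of $k^2$
in \eqref{E}, at $(x,y)=(0,1)$, gives
$2\delta_1a_1+m(m-1+2\delta_2)a_0=0$. Hence, using also the symmetry between the
two strings,
\[
\delta_1\bigl(2-m(m-1+2\delta_2)\bigr)=0=\delta_2\bigl(2-m(m-1+2\delta_1)\bigr).
\]
If $\delta_1\delta_2\neq0$, adding the two parentheses gives $4+4m=0$, which is
absurd. So, say, $\delta_1=0$. Then $\delta_2=-1-m\neq0$, whence $m=2$ and
$\delta_2=-3$. Replacing the first frame by one of degree $1$ proves (ii).

\textit{The case $m=0$ is impossible.} Here $\delta_1+\delta_2=-1$. Put
$\delta=\delta_1$, so that $\delta\neq1,-2$. Rescale the second frame so that
$[v'_y,v_x]=d_{x+y}$. All the weights $x,y,z,w$ below are taken large. We have
\[
[v'_y,[v_x,v_z]]=[d_{x+y},v_z]-[d_{y+z},v_x]=(1-\delta)(z-x)\,v_{x+y+z}.
\]
The weight spaces of $\cM(2\beta)$ being lines, they have basis vectors $h_w$ such
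that
\[
[v'_y,h_w]=v_{y+w},\qquad[v_x,v_z]=(1-\delta)(z-x)\,h_{x+z}.
\]
Applying $d_k$, $k>0$, to the first relation gives
$d_kh_w=(w+k(2\delta+1))h_{w+k}$. Therefore
\begin{align*}
[v'_y,[v_x,h_w]]&=[d_{x+y},h_w]+[v_x,v_{y+w}]\\
&=\bigl((2+\delta)y+3\delta x+(2-\delta)w\bigr)h_{x+y+w}.
\end{align*}
The vectors $[v_x,h_w]$ and $[v_{x+1},h_{w-1}]$ lie on one line. So the two
corresponding affine functions of $y$ are linearly dependent. They have the same
slope $2+\delta\neq0$, so they are equal. Thus $3\delta=2-\delta$, that is,
$\delta_1=1/2$. By symmetry $\delta_2=1/2$, which contradicts
$\delta_1+\delta_2=-1$.
\end{proof}

\section{The set $\Sigma$}

\begin{lemma}\label{mainlemma}
We have $\Sigma=\{\lambda\mid l(\lambda)\neq0\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{opposite}(i) is valid for every element of $\Sigma$ in the role of
$\alpha$. Taking $\lambda+\mu$ in that role, we find:
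\begin{center}
if $l(\lambda)l(\mu)\neq0$, $[L_\lambda,L_\mu]\neq0$ and $\lambda+\mu\in\Sigma$,
then $\lambda,\mu\in\Sigma$.
\end{center}
Let $\mathcal R\subset\cL^\infty$ be the image of the families supported outside
$\Sigma$. Let $l(\lambda)\neq0$. By the statement above, $L_\lambda$ preserves
$\mathcal R$, and it maps all of $\cL^\infty$ into $\mathcal R$ if
$\lambda\notin\Sigma$.

By Lemma~\ref{gen}(i), $\mathcal R$ is a submodule. The element $L_0$ acts
non-trivially on $\cL^\infty/\mathcal R$, because $k\alpha\in\Sigma$ for all
$k>0$ by Lemma~\ref{witt}. By Lemma~\ref{gen}(iii), so does $L_\lambda$. Hence
$\lambda\in\Sigma$.
\end{proof}

It follows that Lemma~\ref{opposite}(ii) applies to every $\alpha\in\Sigma$ and to
every string.

\section{The degree is an affine function}\label{affine}
Normalize the basis so that $[L_{-\lambda},L_\lambda]=2l(\lambda)L_0$ for all
$\lambda\in\Sigma$. For $\lambda\in\Sigma$ and $\mu\in\Lambda$, define
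$\omega(\lambda,\mu)$ by
\[
Q_\lambda(\mu)-Q_{-\lambda}(-\mu)=6\,l(\lambda)\,\omega(\lambda,\mu).
\]

Consider the strings in the direction $\lambda$ through $\mu$ and $-\mu$. They
have frames of degrees $\delta$ and $-2-\delta$, for some $\delta$. Put
$x=l(\mu)/l(\lambda)$. For $k\neq0$ we have
\[
Q_{k\lambda}(\mu)=l(\lambda)^2(x+k\delta)(x+k-k\delta).
\]
Indeed this follows from \eqref{dens} in large weights, and then from \eqref{Q}
along the whole string. The same formula, with $-k,-x,-2-\delta$ in place of
$k,x,\delta$, gives $Q_{-k\lambda}(-\mu)$. Subtracting, we get
\begin{equation}\label{omega}
\omega(k\lambda,\mu)=k\,l(\lambda)(\delta+1)=k\,\omega(\lambda,\mu),
\end{equation}
and therefore
\begin{equation}\label{Qomega}
Q_\lambda(\mu)=\bigl(l(\mu-\lambda)+\omega(\lambda,\mu)\bigr)
\bigl(l(\mu+2\lambda)-\omega(\lambda,\mu)\bigr).
\end{equation}

\begin{lemma}\label{skew}
For $\lambda,\mu\in\Sigma$, we have $\omega(\lambda,\mu)=-\omega(\mu,\lambda)$.
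\end{lemma}

\begin{proof}
Put $X=[L_\lambda,L_\mu]$ and $Y=[L_{-\lambda},L_{-\mu}]$. Then
$[L_{-\lambda},X]=Q_\lambda(\mu)L_\mu$ and
$[L_{-\mu},X]=-Q_\mu(\lambda)L_\lambda$. So
\[
[Y,X]=-2\bigl(l(\lambda)Q_\mu(\lambda)+l(\mu)Q_\lambda(\mu)\bigr)L_0.
\]
Changing the signs of $\lambda$ and $\mu$ gives a formula for $[X,Y]$. The sum of
the two formulas is
$0=-12\,l(\lambda)l(\mu)\bigl(\omega(\mu,\lambda)+\omega(\lambda,\mu)\bigr)L_0$.
\end{proof}

Return to our fixed $\alpha$, and put $u(\mu)=\omega(\alpha,\mu)/l(\alpha)$. By
\eqref{omega}, $u$ is a function on $\Lambda/\Z\alpha$, we have $u(0)=0$, and
$\cM(\beta)$ has a frame of degree
\[
\delta(\beta):=u(\beta)-1.
\]

\begin{lemma}\label{additive}
The function $u$ is additive.
\end{lemma}

\begin{proof}
By \eqref{omega} and Lemma~\ref{skew}, $\omega$ is homogeneous in each variable on
$\Sigma\times\Sigma$. Every coset of $\Z\alpha$ meets $\Sigma$, so
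$u(k\beta)=ku(\beta)$ for all $k\in\Z$.

Given two cosets $\beta,\gamma$, choose $\lambda\in\beta$ and $\mu\in\gamma$ such
that $l$ does not vanish at any of $\lambda$, $\mu$, $\mu+\lambda$,
$\mu-\lambda$, $\mu+2\lambda$. By \eqref{Qomega},
\[
Q_{k\lambda}(k\mu)=k^2\bigl(l(\mu-\lambda)+k\omega(\lambda,\mu)\bigr)
\bigl(l(\mu+2\lambda)-k\omega(\lambda,\mu)\bigr).
\]
So $[L_{k\lambda},L_{k\mu}]\neq0$ when $|k|$ is large. By \eqref{rat}, the number
\[
\delta(k\beta+k\gamma)-\delta(k\beta)-\delta(k\gamma)
=1+k\bigl(u(\beta+\gamma)-u(\beta)-u(\gamma)\bigr)
\]
is then an integer $\geq-3$. As $k$ can have either sign,
$u(\beta+\gamma)=u(\beta)+u(\gamma)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{end}
By Lemma~\ref{mainlemma}, we can take for $\alpha$ a member of a basis of
$\Lambda$. Then $\Lambda/\Z\alpha$ is free. Rescale $L_0$ so that $l(\alpha)=1$.
Choose a frame of degree $\delta(\beta)$ in each $\cM(\beta)$, and let
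$F_{\beta,\gamma}$ be the function attached to the pair $\beta,\gamma$ in
Section~\ref{bilinear}.

\begin{lemma}\label{normal}
The frames can be rescaled so that
$F_{\beta,\gamma}(x,y)=\delta(\gamma)x-\delta(\beta)y$ for all $\beta,\gamma$.
\end{lemma}

\begin{proof}
\textit{Step 1: $F=F_{\beta,\gamma}$ is linear.} By \eqref{rat} and
Lemma~\ref{additive}, $F$ is homogeneous of degree $1$, with at most simple poles
along $x=0$, $y=0$ and $x+y=0$. Let $cy^2$ be the value of $xF$ on $x=0$, and let
$c'x^2$ be the value of $(x+y)F$ on $x+y=0$. The residues of \eqref{E} along
$x=0$ and along $x+y+k=0$ give
\begin{align*}
c\,(y+k\delta_2)(y+k)^2&=c\,(y+k\delta_3)\,y^2,\\
c'(x+k\delta_1)(x+k)^2&=c'(x+k-k\delta_2)\,x^2.
\end{align*}
Comparing degrees in $k$ shows that $c=c'=0$. By symmetry there is no pole along
$y=0$ either. So $F$ is linear, and by skew-symmetry we can write
\[
F_{\beta,\gamma}(x,y)=s(\beta,\gamma)\,y-s(\gamma,\beta)\,x.
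\]
By \eqref{dens}, $s(\beta,0)=-\delta(\beta)$.

\textit{Step 2: commuting operators.} Let $V$ be a vector space with basis
$(e_\gamma)_{\gamma\in\Lambda/\Z\alpha}$, and put
$\sigma_\beta e_\gamma=s(\beta,\gamma)e_{\beta+\gamma}$. The Jacobi identity gives
the polynomial identity
\begin{multline*}
F_{\beta,\gamma}(x,y)F_{\beta+\gamma,\eta}(x+y,z)\\
=F_{\gamma,\eta}(y,z)F_{\beta,\gamma+\eta}(x,y+z)
-F_{\beta,\eta}(x,z)F_{\gamma,\beta+\eta}(y,x+z).
\end{multline*}
Its coefficient of $z^2$ says that
$\sigma_\beta\sigma_\gamma=\sigma_\gamma\sigma_\beta$. Let $A$ be the commutative
unital algebra generated by the $\sigma_\beta$.

Suppose that $u(\beta)\neq\pm1$, that is, $\delta(\beta)\delta(-\beta)\neq0$. We
have
\[
\sigma_\beta\sigma_{-\beta}e_0=-\delta(-\beta)\,s(\beta,-\beta)\,e_0
=-\delta(\beta)\,s(-\beta,\beta)\,e_0.
\]
This is non-zero, since $F_{\beta,-\beta}\neq0$ by Lemma~\ref{mainlemma}. So
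$\sigma_\beta\sigma_{-\beta}$ acts on $Ae_0$ as a non-zero scalar.

If $u(\gamma)\neq1$, then $Ae_0$ contains $e_\gamma$, because
$\sigma_\gamma e_0=-\delta(\gamma)e_\gamma$. If $u(\gamma)=1$, then $Ae_0$
contains $e_{3\gamma}$ and $\sigma_{-2\gamma}$ is injective on $Ae_0$, so again
$e_\gamma\in Ae_0$. Thus $Ae_0=V$, and $\sigma_\beta$ is a unit of $A$ whenever
$u(\beta)\neq\pm1$. Any other $\beta$ can be written $3\beta-2\beta$. Hence $A$
contains a homogeneous unit of every degree.

\textit{Step 3: rescaling.} Since $\Lambda/\Z\alpha$ is free, we can choose units
$\tau_\gamma\in A$ of degree $\gamma$ with
$\tau_\beta\tau_\gamma=\tau_{\beta+\gamma}$. Write
$\tau_\gamma e_0=t_\gamma e_\gamma$, so that $t_0=1$. The equality
$\sigma_\beta\tau_\gamma e_0=\tau_\gamma\sigma_\beta e_0$ reads
\[
t_\beta\,t_\gamma\,t_{\beta+\gamma}^{-1}\,s(\beta,\gamma)=-\delta(\beta).
\]
It remains to multiply the frame of each $\cM(\gamma)$ by $t_\gamma$.
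\end{proof}

\begin{thm}\label{T3}
If $\cL\in\cG$ and $l$ is additive, then $\cL\simeq W_\pi$ for an additive map
$\pi:\Lambda\to\C^2$ which satisfies $(\mathcal C)$. If $\cL$ is primitive, then
$\pi$ is injective.
\end{thm}

\begin{proof}
Put $\pi(\lambda)=(l(\lambda)-u(\lambda),\,-u(\lambda))$. This map is additive by
Lemma~\ref{additive}, and
\[
\langle\pi(\lambda)+\rho\,|\,\pi(\mu)+\rho\rangle
=\delta(\mu)\,l(\lambda)-\delta(\lambda)\,l(\mu).
\]
Write $E_\lambda$ for $E_{\pi(\lambda)}\otimes e^\lambda\in W_\pi$. When
$l(\lambda)\neq0$, take for $L_\lambda$ the frame vector given by
Lemma~\ref{normal}. Then $\cL$ and $W_\pi$ have the same structure constant at
$(\lambda,\mu)$ whenever $l(\lambda)$, $l(\mu)$ and $l(\lambda+\mu)$ are non-zero.

Form $W_\pi^\infty$ in the same way as $\cL^\infty$, and identify the two spaces by
$E_\mu\leftrightarrow L_\mu$ for $l(\mu)\neq0$. If $l(\lambda)\neq0$, then
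$L_\lambda$ and $E_\lambda$ act on this space by the same operator. If
$l(\lambda)=0$, Lemma~\ref{gen}(i) shows that $L_\lambda$ is a multiple of a
bracket of two such elements, so it acts as a multiple of $E_\lambda$. By
\eqref{faith}, all these operators are non-zero. After rescaling, $L_\lambda$ and
$E_\lambda$ therefore act by the same non-zero operator $T_\lambda$, for every
$\lambda$. The structure constants of both algebras can be read from the
commutators $[T_\lambda,T_\mu]$. Hence $\cL\simeq W_\pi$.

We have $\pi(\alpha)=(1,0)\notin\C\rho$. If $a+b=-2\rho$, then
$\langle a+\rho\,|\,b+\rho\rangle=0$. So if $\pi(\lambda)=-2\rho$, then
$E_\lambda\notin[W_\pi,W_\pi]$, which is impossible as $\cL$ is perfect. This
proves $(\mathcal C)$.

Finally, $\C^2$ is torsion free, so $\Lambda=\Lambda_1\oplus\ker\pi$ for some
$\Lambda_1$. Then $W_\pi\simeq W_{\pi_1}\otimes\C[\ker\pi]$, where $\pi_1$ is the
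restriction of $\pi$ to $\Lambda_1$, and $W_{\pi_1}$ is simple graded because
$W_\pi$ is. If $\cL$ is primitive, it follows that $\ker\pi=0$.
\end{proof}

Theorems~\ref{T1}, \ref{T2} and~\ref{T3} prove the Main Theorem.

\end{document}
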